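# On symplectically harmonic forms and the commutator ideal of a nilmanifold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On a closed Kähler manifold every cohomology class contains a symplectically harmonic form [B]. For general symplectic manifolds this fails: by a theorem of Mathieu [M], it is equivalent to the Hard Lefschetz property. So the dimension $h_k(M,\omega)$ of the space of harmonic classes of degree $k$ can be smaller than $b_k(M)$, and it may depend on $\omega$. Yan [Y] attributes the following problem to Khesin and McDuff.

**Question:** Can $h_k(M,\omega)$ change when the symplectic form of a closed manifold $M$ is deformed continuously?

Yan found examples in dimension 4 and observed that no 4-dimensional nilmanifold is an example. Ibáñez, Rudyak, Tralle and Ugarte [IRTU1, Theorem 4.6] proved that $h_5$ varies on a certain indecomposable 6-dimensional nilmanifold. This note gives a simpler proof of their theorem (Theorem 4.4 below). The survey tables in Section 3 of [IRTU1] are independent of that theorem and are not discussed here.

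The original proof has three steps.

1. The number $h_5$ is identified with the rank of $[\omega]^2:H^1\to H^5$. This is deduced in [IRTU2] from Yan's duality theorem, which rests on infinite-dimensional representations of $\mathfrak{sl}(2)$.
2. The rank is found for two symplectic forms by a calculation in $H^5$.
3. A lemma on generic ranks of linear maps produces a deformation.

In [IRTU2] the same authors compute $h_5$ for all symplectic classes on this manifold. In [IRTU3] they use that computation to replace step 3 by an explicit closed curve of forms. For other symplectic cohomologies of the manifold, see [TY, UV].

We replace the three steps by one observation. *For a homogeneous symplectic form on a 6-dimensional nilmanifold with $\dim[\mathfrak g,\mathfrak g]=3$, the number $h_5$ is the rank of the restriction of the form to $[\mathfrak g,\mathfrak g]$.* This follows from the definition of the star operator and Poincaré duality (Proposition 3.2). It then suffices to write down a line of symplectic forms on which $[\mathfrak g,\mathfrak g]$ is Lagrangian at exactly one point. We use no representation theory and no genericity argument, and we compute neither $H^2$, nor $H^5$, nor any power of the form.

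The manifold and the closed 2-forms we use are taken from [IRTU1, IRTU2], and the values of $h_5$ agree with those found there. What is new is the way these values are obtained. The description of the star operator by contraction is due to Libermann [L], and the duality pairing on $H^1$ is used in [IRTU2]. The idea of studying $H^1\to H^{2m-1}$ through the commutator ideal goes back to Benson and Gordon [BG]. Proposition 3.2 extends a formula of Yamada [Ya] for 2-step nilmanifolds. Zheng [Z] has computed the same rank for nilmanifolds associated with quivers.

## 2. Preliminaries and notation

Let $(M^{2m},\omega)$ be a symplectic manifold, and put $v=\omega^m/m!$. We write $i_X$ for contraction with a vector field $X$. Every 1-form equals $i_X\omega$ for a unique $X$, and every $(2m-1)$-form equals $i_Xv$ for a unique $X$.

The Poisson tensor is given by $\Pi(i_Y\omega,i_X\omega)=\omega(Y,X)$. The *symplectic star operator* is defined on $k$-forms by
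$$\beta\wedge *\alpha=\Lambda^k\Pi(\beta,\alpha)\,v,$$
and it satisfies $**=\mathrm{id}$ [B]. The opposite sign convention for $\Pi$ changes $*$ by $(-1)^k$ and does not affect the next definition.

**2.1. Definition.** Put $\delta=(-1)^{k+1}*d\,*$ on $k$-forms. A form $\alpha$ is *symplectically harmonic* if $d\alpha=0$ and $\delta\alpha=0$. The de Rham classes of such $k$-forms make up a subspace $H^k_{\rm hr}(M,\omega)\subset H^k(M)$, whose dimension is denoted by $h_k(M,\omega)$.

A *nilmanifold* is a quotient $N=\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, that is, by a discrete cocompact subgroup. The group $G$ is contractible and torsion free, so $N$ is aspherical and $\pi_1(N)=\Gamma$. Left invariant forms and vector fields descend to $N$, where they are called *homogeneous*. We identify them with the elements of $\Lambda^*\mathfrak g^*$ and of the Lie algebra $\mathfrak g$. Since $d\alpha(X,Y)=-\alpha([X,Y])$, a homogeneous 1-form is closed if and only if it vanishes on $[\mathfrak g,\mathfrak g]$.

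**2.2. Recollection.** Let $G$ be a simply connected nilpotent Lie group. Statements (i) and (ii) are classical theorems of Malcev, see [R, Chapter II].

(i) If the structure constants of $\mathfrak g$ are rational in some basis, then $G$ has a lattice.

(ii) Every homomorphism from a lattice $\Gamma\subset G$ to a simply connected nilpotent Lie group extends uniquely to a continuous homomorphism defined on $G$.

(iii) Every class in $H^1(\Gamma\backslash G)$ contains a homogeneous form.

Statement (iii) is the degree one case of Nomizu's theorem [N], and it follows from (ii). Indeed, the periods of the class define a homomorphism $\Gamma\to\mathbb R$. If $f:G\to\mathbb R$ is its extension, then $df$ is a closed homogeneous form with the same periods.

## 3. Relation between harmonic classes and the commutator ideal

Contracting the zero form $i_Y\omega\wedge v$ with $X$, we get
$$i_Y\omega\wedge i_Xv=\omega(Y,X)\,v. \tag{1}$$

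**3.1. Lemma.** *On any symplectic manifold, the form $i_Xv$ is symplectically harmonic if and only if $i_X\omega$ is closed. In this case the class $[i_Xv]$ depends only on the class $[i_X\omega]$.*

*Proof.* Identity (1) says that $*(i_X\omega)=i_Xv$. Hence $\delta(i_Xv)=*d(i_X\omega)$, which vanishes exactly when $i_X\omega$ is closed. In that case the equality
$$i_Xv=i_X\omega\wedge\omega^{m-1}/(m-1)!$$
shows that $i_Xv$ is closed and that its class is determined by $[i_X\omega]$. ∎

**3.2. Proposition.** *Let $\omega$ be a homogeneous symplectic form on a nilmanifold $N^{2m}$, and put $W=[\mathfrak g,\mathfrak g]$. Then*
$$h_{2m-1}(N,\omega)=\operatorname{rank}(\omega|_W)+2(m-\dim W).$$

*Proof.* Let $W^\perp\subset\mathfrak g$ be the orthogonal of $W$ with respect to $\omega$. The closed homogeneous 1-forms are the forms $i_X\omega$ with $X\in W^\perp$, and by 2.2(iii) they represent all of $H^1(N)$. So, by 3.1, the linear map
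$$\varphi:W^\perp\to H^{2m-1}_{\rm hr}(N,\omega),\qquad \varphi(X)=[i_Xv],$$
is well defined and surjective.

By Poincaré duality and (1), we have $\varphi(X)=0$ if and only if
$$\int_N i_Y\omega\wedge i_Xv=\omega(Y,X)\int_Nv$$
vanishes for every $Y\in W^\perp$. This means that $X\in (W^\perp)^\perp=W$. Thus $\ker\varphi=W\cap W^\perp$, which is also the kernel of $\omega|_W$. Therefore
$$h_{2m-1}(N,\omega)=(2m-\dim W)-\bigl(\dim W-\operatorname{rank}(\omega|_W)\bigr).\qquad∎$$

**3.3. Remark.** This remark is not used below. Since $d\omega=0$, the centre of $\mathfrak g$ is orthogonal to $W$. So $\omega|_W=0$ for 2-step algebras, and 3.2 becomes Yamada's formula [Ya]. In general a non-zero $W$ meets the centre non-trivially, so $\omega|_W$ is degenerate. Its rank can therefore vary only if $\dim W\ge3$. This never happens in dimension 4, in accordance with Yan's observation.

## 4. A flexible nilmanifold

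**4.1. Definition.** Following [IRTU1], we call a closed manifold *flexible* if some $h_k$ is non-constant along a continuous path of symplectic forms on it. We call it *indecomposable* if it is not homotopy equivalent to a product of two closed manifolds of positive dimension.

We write $\alpha_{ij}$ for $\alpha_i\wedge\alpha_j$, and similarly for triple products. Let $\mathfrak g$ be the Lie algebra with a basis $X_1,\dots,X_6$ whose dual basis satisfies
$$d\alpha_1=d\alpha_2=d\alpha_3=0,\quad d\alpha_4=\alpha_{12},\quad d\alpha_5=\alpha_{14},\quad d\alpha_6=\alpha_{15}+\alpha_{23}+\alpha_{24}. \tag{2}$$
Each monomial on the right is closed, so the Jacobi identity holds. The algebra is nilpotent, because $d\alpha_k$ involves only the $\alpha_i$ with $i<k$. By 2.2(i), the corresponding simply connected group $G$ has a lattice. We fix any lattice $\Gamma$ and put $N=\Gamma\backslash G$.

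**4.2. Proposition.** *For every $t\in\mathbb R$ the form*
$$\omega_t=\alpha_{16}+\alpha_{25}-\alpha_{34}+t(\alpha_{26}-\alpha_{45})$$
*is symplectic on $N$. Moreover, $h_5(N,\omega_0)=0$, and $h_5(N,\omega_t)=2$ for $t\ne0$.*

*Proof.* The form is closed, because (2) gives
$$d\alpha_{16}=-\alpha_{123}-\alpha_{124},\quad d\alpha_{25}=\alpha_{124},\quad d\alpha_{34}=-\alpha_{123},\quad d\alpha_{26}=d\alpha_{45}=\alpha_{125}.$$
It is non-degenerate, because
$$\omega_t=(\alpha_1+t\alpha_2)\wedge\alpha_6+(\alpha_2-t\alpha_4)\wedge\alpha_5+\alpha_4\wedge\alpha_3$$
and the six factors form a basis of $\mathfrak g^*$.

The forms $d\alpha_4,d\alpha_5,d\alpha_6$ are linearly independent, so the closed homogeneous 1-forms are spanned by $\alpha_1,\alpha_2,\alpha_3$. Hence $W=[\mathfrak g,\mathfrak g]$ is the 3-dimensional subspace $\alpha_1=\alpha_2=\alpha_3=0$, and
$$\omega_t|_W=-t\,\alpha_{45}|_W.$$
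This form has rank 0 for $t=0$ and rank 2 otherwise. By 3.2, its rank equals $h_5(N,\omega_t)$. ∎

This already shows that $h_5$ varies. The introduction of [IRTU1] also asserts that $N$ is indecomposable, so we include a proof.

**4.3. Lemma.** *The manifold $N$ is indecomposable.*

*Proof.* A vector $X=\sum x_iX_i$ is central if and only if $i_Xd\alpha_k=0$ for all $k$. For $k=4,5,6$ this gives in turn $x_1=x_2=0$, then $x_4=0$, then $x_3=x_5=0$. So the centre of $G$ is $\exp(\mathbb RX_6)\cong\mathbb R$. By the uniqueness in 2.2(ii), conjugation by a central element of $\Gamma$ is the identity on $G$. Thus the centre of $\Gamma$ is a discrete subgroup of $\mathbb R$, and so it is cyclic.

Suppose that $N\simeq A\times B$, where $A$ and $B$ are closed manifolds of positive dimension. Both are aspherical and neither is contractible, so both factors of $\Gamma\cong\pi_1(A)\times\pi_1(B)$ are non-trivial. Each factor is nilpotent and torsion free, so it has a central element of infinite order. Then the centre of $\Gamma$ contains $\mathbb Z^2$, a contradiction. ∎

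**4.4. Theorem** ([IRTU1, Theorem 4.6]). *There is an indecomposable flexible nilmanifold of dimension 6. It carries a continuous family of symplectic forms along which $h_5$ takes the values 0 and 2.*

*Proof.* Take $N$ with the family $\omega_t$, $t\in[0,1]$, and apply 4.2 and 4.3. ∎

## References

[BG] C. Benson, C. S. Gordon, *Kähler and symplectic structures on nilmanifolds*, Topology **27** (1988), 513–518.

[B] J.-L. Brylinski, *A differential complex for Poisson manifolds*, J. Differential Geom. **28** (1988), 93–114.

[IRTU1] R. Ibáñez, Yu. Rudyak, A. Tralle, L. Ugarte, *On certain geometric and homotopy properties of closed symplectic manifolds*, arXiv:math/0002071.

[IRTU2] R. Ibáñez, Yu. Rudyak, A. Tralle, L. Ugarte, *On symplectically harmonic forms on six-dimensional nilmanifolds*, Comment. Math. Helv. **76** (2001), 89–109; erratum, 576.

[IRTU3] R. Ibáñez, Yu. Rudyak, A. Tralle, L. Ugarte, *Symplectically harmonic cohomology of nilmanifolds*, arXiv:math/0111074.

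[L] P. Libermann, *Sur le problème d'équivalence de certaines structures infinitésimales*, Ann. Mat. Pura Appl. **36** (1954), 27–120.

[M] O. Mathieu, *Harmonic cohomology classes of symplectic manifolds*, Comment. Math. Helv. **70** (1995), 1–9.

[N] K. Nomizu, *On the cohomology of compact homogeneous spaces of nilpotent Lie groups*, Ann. of Math. **59** (1954), 531–538.

[R] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, Berlin, 1972.

[TY] L.-S. Tseng, S.-T. Yau, *Cohomology and Hodge theory on symplectic manifolds: II*, arXiv:1011.1250.

[UV] L. Ugarte, R. Villacampa, *Symplectic harmonicity and generalized coeffective cohomologies*, arXiv:1404.6777.

[Ya] T. Yamada, *Harmonic cohomology groups on compact symplectic nilmanifolds*, Osaka J. Math. **39** (2002), 363–381.

[Y] D. Yan, *Hodge structure on symplectic manifolds*, Adv. Math. **120** (1996), 143–154.

[Z] Y. Zheng, *Symplectic Lie groups and nilmanifolds associated with acyclic quivers*, arXiv:2610.23794.
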